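# Compactons as One-Sided Attractors in Nonlinear Schrödinger Lattices with Strong Nonlinearity Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that single-site compactons attract an open set of initial data in the discrete nonlinear Schrödinger equation with a fast, zero-mean modulation of the nonlinearity. The result holds for all times and without averaging. The limit is an exact time-periodic state whose power is set by a zero of the Bessel function and does not depend on the data. The excess power is radiated according to an explicit $1/t$ law. For a nonzero mean nonlinearity that keeps the compacton frequency inside the linear band, the same law is proved over a long finite time. A deficit of power, however small, drives the solution away.

***Introduction.*** Localized excitations of conservative lattices normally belong to continuous families. A perturbed discrete breather settles, at best, on a nearby breather whose power depends on the perturbation. Compactons [1] produced by strong nonlinearity management (SNLM) are different, because tunneling out of a site is switched off only at isolated amplitudes. It is natural to ask whether the dynamics can select these amplitudes.

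SNLM compactons were found by Abdullaev, Kevrekidis and Salerno [2] in the averaged discrete nonlinear Schrödinger (DNLS) equation, an approximation used for times up to $1/\varepsilon$, where $\varepsilon$ measures the modulation period. Their linear stability and their emergence from Gaussian data were observed numerically. Binary mixtures [3] and higher dimensions [4] were later studied in the same way. Exact periodic states have been constructed for weak diffraction management [5], and linear driven lattices can have bound states in the continuum [6].

For solitons embedded in the linear spectrum, Yang, Malomed and Kaup [7] predicted *semi-stability*: a surplus is radiated away, while a deficit grows. The corresponding amplitude equation was derived by formal asymptotics in [8]. Rigorous asymptotic stability of strongly localized DNLS solitons was obtained in [9], for an autonomous nonlinearity of degree seven and a frequency outside the band.

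In this Letter we show that compactons with frequency inside the band are semi-stable in the original, cubic, time-dependent lattice. For zero-mean management we prove convergence as $t\to\infty$. We borrow radiation damping from [10], the lattice with one site removed from [9], normal forms from [11], and an $\ell^5$ decay argument in the spirit of [12]. These tools alone fall short of the decay we need. The missing gain comes from an estimate for sources that move with the radiation front.

***Theory.*** We consider
$$i\dot u_n+\kappa(u_{n+1}+u_{n-1})+(\gamma_0+\gamma(t))|u_n|^2u_n=0,\qquad \gamma(t)=\varepsilon^{-1}\Gamma'(\tau),\quad \tau=t/\varepsilon, \tag{1}$$
with $\kappa>0$ and $\Gamma$ real, odd, Lipschitz and $2\pi$-periodic. The harmonic case of [2] is $\Gamma=\alpha\sin\tau$. The power $P=\sum|u_n|^2$ is conserved. As in [2,13], the substitution $u_n=v_ne^{i\Gamma|v_n|^2}$ gives, exactly,
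$$\dot v_n=i\kappa X_n+2i\kappa\Gamma v_n\,\mathrm{Im}(v_n^*X_n)+i\gamma_0|v_n|^2v_n,\qquad X_n=\sum_\pm v_{n\pm1}e^{i\Gamma(|v_{n\pm1}|^2-|v_n|^2)}. \tag{2}$$
The *averaged equation* replaces the right side by its mean $\langle\cdot\rangle$ over $\tau$. Its Hamiltonian is
$$H_{av}=-\sum_n\Big\{2\kappa\,\mathcal J(|v_{n+1}|^2-|v_n|^2)\,\mathrm{Re}(v_n^*v_{n+1})+\tfrac{\gamma_0}2|v_n|^4\Big\},$$
where $\mathcal J(I)=\langle e^{iI\Gamma}\rangle$ is real. In the harmonic case $\mathcal J(I)=J_0(\alpha I)$.

Each simple zero $I_*>0$ of $\mathcal J$ gives a single-site compacton $v_0=\sqrt{I_*}e^{i\omega t}$ with $\omega=\gamma_0I_*$. We fix such a zero, assume
$$|\omega|<2\kappa, \tag{3}$$
and set
$$q=\kappa\sqrt{I_*}\,\mathcal J'(I_*),\qquad G=2I_*\mathcal J'(I_*)^2\sqrt{4\kappa^2-\omega^2}>0 .$$
For $\gamma_0=0$, every zero satisfies (3).

For sequences on $\mathbb Z\setminus\{0\}$ we use $(y,z)=\sum y_n^*z_n$, the $\ell^p$ norms, and the norms $\|y\|_\pm=\|e^{\pm|n|}y\|_2$ of the spaces $\ell_\pm$. Let $\chi$ be the indicator of $\{\pm1\}$. Let $(\mathcal Hy)_n=\kappa(y_{n+1}+y_{n-1})$ with $y_0=0$, and $E(t)=e^{it\mathcal H}$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\kappa,\gamma_0,\Gamma,I_*$.

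Write $v_0=\sqrt Ie^{i\varphi}$ and $v_n=e^{i\varphi}w_n$ for $n\ne0$. With $\Xi=\sum_{n=\pm1}w_ne^{i\Gamma(|w_n|^2-I)}$, Eq. (2) becomes
$$\dot I=-2\kappa\sqrt I\,\mathrm{Im}\,\Xi,\qquad \dot w=i(\mathcal H-b)w+N(\tau,w)+g(\tau,I,w), \tag{4}$$
$$\dot\varphi=b:=\gamma_0I+\kappa I^{-1/2}\mathrm{Re}\,\Xi+2\kappa\Gamma\sqrt I\,\mathrm{Im}\,\Xi .$$
Here $i\mathcal Hw+N$ is the vector field (2) with site $0$ removed. The term $g$ is supported on $n=\pm1$, where
$$g_n=i\kappa z_n+2i\kappa\Gamma w_n\mathrm{Im}(w_n^*z_n),\qquad z_n=\sqrt Ie^{i\Gamma(I-|w_n|^2)} .$$
The map $N$ commutes with constant phase rotations and satisfies $\mathrm{Re}(w,N)=0$. For bounded $w$,
$$N=i\gamma_0|w|^2w+\Gamma(\tau)N_3(w)+N_5(\tau,w),\qquad |N_{5,n}|\lesssim\max_{|m-n|\le1}|w_m|^5, \tag{5}$$
where $N_3$ is a cubic polynomial with nearest-neighbor coupling.

***Exact states and their basins.*** Equation (1) has no nonzero solution that stays supported in a fixed finite set, since the equation at the first empty site forces its neighbor to vanish. The compacton is replaced by the following state.

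**Proposition.** *For small $\varepsilon$, system (4) has a solution $(I_\varepsilon(\tau),W(\tau))$ of period $2\pi$ in $\tau$, with $|I_\varepsilon-I_*|\le C\varepsilon$ and $|W_n|\le(C\varepsilon)^{|n|}$.*

*Proof.* Work with continuous periodic functions that are even in $n$ and satisfy $I(-\tau)=I(\tau)$ and $w(-\tau)=w(\tau)^*$. Use the norm $\sup|I|+\sup e^{3|n|}|w_n|$. Let $\mathcal F=(\mathcal F^I,\mathcal F^w)$ be the right side of (4). Since $\Gamma$ is odd, $\mathcal F(-\tau)=-\mathcal F(\tau)^*$ on this space. Hence $\langle\mathcal F^I\rangle=0$, $\langle w\rangle$ is real, and $\langle\mathcal F^w\rangle$ is imaginary. A periodic solution is therefore a solution of
$$-i\langle\mathcal F^w\rangle=0,\qquad (I,w)-\langle(I,w)\rangle=\varepsilon\,\partial_\tau^{-1}(\mathcal F-\langle\mathcal F\rangle),$$
where $\partial_\tau^{-1}$ is the zero-mean primitive.

At $\varepsilon=0$ the point $(I_*,0)$ is a solution. The derivative there is block triangular. It is the identity on zero-mean parts, and it acts on means as $(x,y)\mapsto(\mathcal H-\omega)y+qx\chi$. Put $\omega=2\kappa\cos k$ and $y_0=qx/\kappa$. The only decaying solution of $(\mathcal H-\omega)y+qx\chi=f$ is
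$$y_n=\sum_{m>n}\frac{\sin k(m-n)}{\kappa\sin k}f_m,\qquad n\ge0. \tag{6}$$
This inverse is bounded. The implicit function theorem gives a solution within $O(\varepsilon)$ of $(I_*,0)$.

For the tails, let $b_\varepsilon$ be the value of $b$ on this solution and let $M_n=\sup_{\tau,\,m\ge n}|W_m|$. A periodic phase factor replaces $b_\varepsilon$ by its mean $\omega+O(\varepsilon)$. For $n\ge2$, the zero-mean part of $W_n$ is then $O(\varepsilon M_{n-1})$. Its mean is given by (6) with a cubic $f$, so it is $O(\varepsilon^2M_n)$. Thus $M_n\le C\varepsilon M_{n-1}$. ∎

Let $U(t)$ be the corresponding solution of (1). It is periodic up to a phase, and its power is $P_\varepsilon=I_*+O(\varepsilon)$. For any other solution put $y=w-W$ and define the *excess power of the core*,
$$\delta=I-I_\varepsilon+2\,\mathrm{Re}(W,y)=P-P_\varepsilon-\|y\|_2^2,\qquad \delta_0=\delta(0).$$

**Theorem.** *Assume (3). For every $\nu\in(0,1/4)$ there is $c>0$ such that the following holds whenever*
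$$0<\varepsilon\le c,\qquad 0<|\delta_0|\le c,\qquad \|y(0)\|_+^2\le c|\delta_0| .$$

*(i) If $\gamma_0=0$ and $\delta_0>0$, then for all $t\ge0$*
$$\frac{(1-\nu)\,\delta_0}{1+G\delta_0t}\le\delta(t)\le\frac{(1+\nu)\,\delta_0}{1+G\delta_0t}. \tag{7}$$
*Moreover, there are a phase $\theta(t)$ and $\psi\in\ell^2$, with $\|\psi\|_2^2=P-P_\varepsilon$, such that*
$$\|u(t)-e^{i\theta(t)}U(t)-E(t)\psi\|_2\to0,\qquad \|u(t)-e^{i\theta(t)}U(t)\|_\infty\lesssim\frac{\log(t+\delta_0^{-1})}{(t+\delta_0^{-1})^{1/3}} .$$

*(ii) If $\gamma_0\neq0$ and $\delta_0>0$, then (7) holds for $0\le t\le\delta_0^{-5/4}$.*

*(iii) If $\delta_0<0$, then $\delta(t)=-c$ at some $t\le(1+\nu)/(G|\delta_0|)$.*

*The same statements hold for the averaged equation, with $U$ the exact compacton and $\delta=|v_0|^2-I_*$. There, in case (i), $t\delta(t)\to1/G$.*

The basin in (i) is easy to reach. Put $\Delta=|u_0(0)|^2-I_*$. Then $\delta_0=\Delta+O(\varepsilon)$ and $\|y(0)\|_+\le\|u(0)\|_++O(\varepsilon)$, where the norm omits site $0$. For small $\varepsilon$ and a large enough $C$, the hypotheses therefore hold if
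$$C\varepsilon\le\Delta\le c/2,\qquad \|u(0)\|_+^2\le c\Delta/8 .$$
This includes single-site data, narrow Gaussians, and an open subset of the weighted space that does not depend on $\varepsilon$. No symmetry of the data is required. When $\gamma_0=0$, all these solutions leave exactly the same power $P_\varepsilon$ behind.

The band condition cannot be dropped. In the averaged equation, take single-site data of power $I_*+\Delta$ with $\Delta\ne0$. Suppose that $|v_0|^2\to I_*$ and $v_{\pm1}\to0$ along a sequence of times. The remaining sites then carry power $\Delta>0$ in the limit. Since $|\mathcal J|\le1$, conservation of $H_{av}$ gives
$$|\omega|\Delta+\tfrac12|\gamma_0|\Delta^2\le2\kappa\Delta+\tfrac12|\gamma_0|\Delta^2,$$
that is, $|\omega|\le2\kappa$.

We now prove the Theorem. We rescale time so that $\kappa=1/2$, and $o(1)$ refers to $c\to0$ unless stated otherwise. The averaged equation is covered by setting $\varepsilon=0$ and $W=0$ and replacing coefficients by their means.

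***Radiation estimates.*** We use the Strichartz and smoothing bounds of [9, Prop. 2.1], which build on [14]:
$$\|E(t)z\|_{L^6\ell^\infty\cap L^2\ell_-}\lesssim\|z\|_2,\qquad \Big\|\int_0^tE(t-s)F\,ds\Big\|_{L^\infty\ell^2\cap L^6\ell^\infty}\lesssim\|F\|_{L^1\ell^2+L^2\ell_+}. \tag{8}$$
By Minkowski's inequality, the same integral is bounded in $L^2\ell_-$ by $C\|F\|_{L^1\ell^2}$.

The two half-lattices decouple under $E(t)$. For $n,l\ge1$, the method of images and the Bessel recurrence give
$$E_{ln}=i^{|n-l|}J_{|n-l|}-i^{n+l}J_{n+l}=\sum_{r=0}^{\min(l,n)-1}K_{n+l-1-2r},\qquad K_n(t)=2ni^{n-1}\frac{J_n(t)}t. \tag{9}$$
The uniform bounds of Landau and Krasikov [15] imply, for integers $j\ge0$ and $t\ge1$,
$$|J_j(t)|\lesssim t^{-1/4}(t^{1/3}+|t-j|)^{-1/4}. \tag{10}$$
Hence $|E_{ln}(t)|\lesssim(1+t)^{-1/3}$, and $|K_n(t)|\lesssim nt^{-3/2}$ for $n\le t/2$. With $k(t)=(1+t)^{-3/2}$ and $|E_{ln}|\le1$, Eq. (9) yields
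$$\|E(t)z\|_-\lesssim k(t)\|z\|_+,\qquad \|E(t)z\|_-\lesssim k(t)\sum|n||z_n|\quad\text{if }z_n=0\text{ for }|n|>t/4. \tag{11}$$

Extend $K_n$ by zero to $t<0$. The Laplace transform of $nJ_n(t)/t$ is $(\sqrt{1+p^2}-p)^n$, so
$$\int e^{-i\lambda t}K_n\,dt=2i^{n-1}\rho(\lambda)^n. \tag{12}$$
Here $\rho=e^{-i\arcsin\lambda}$ for $|\lambda|\le1$, and $|\rho|=e^{-a}$ for $|\lambda|=\cosh a$. In particular $\int_{|\lambda|>1}|\rho|^{2n}d\lambda=2/(4n^2-1)$. Therefore $\|E_{ln}\|_{L^2(0,\infty)}\lesssim\min(l,n)$.

The next lemma says that a source traveling with the front sends little back to the origin.

**Lemma.** *Let $F(s)$ vanish outside $[S,2S]$, with $S\ge1$, and suppose $|F_n(s)|\le h(|n|-s)$. Then*
$$\Big\|\int_{s<t}E(t-s)F(s)\,ds\Big\|_{L^2\ell_-}\lesssim S^{1/2}\|h\|_{L^1}.$$

*Proof.* We first show that
$$\Big\|\sum_{n\ge1} c_nK_n(\cdot-n)\Big\|_{L^2}\lesssim\Big(\sum|c_n|^2\Big)^{1/2}.$$
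By (12), the Fourier transform of the sum is $2\sum c_ni^{n-1}(e^{-i\lambda}\rho)^n$. On $|\lambda|\le1$ this is a Fourier series in $\xi=\lambda+\arcsin\lambda\in(-\pi,\pi)$, and $d\lambda\le d\xi$, so Parseval's identity applies. On $|\lambda|>1$ its norm is at most $C\sum|c_n|/n$, and Cauchy–Schwarz applies.

Substituting $s=n-m$, the response at site $1$ is
$$\int dm\sum_nF_n(n-m)K_n(t-n+m).$$
For fixed $m$, at most $S+1$ coefficients are nonzero, and each is bounded by $h(m)$. Minkowski's inequality gives the claimed bound at site $1$. By (9), the response at site $l$ is a sum of $l$ such responses with $h$ translated. Sum over $l$ with the weight $e^{-l}$. ∎

***Dynamics near the compacton.*** Put
$$f=|\delta|+\|y\|_-,\qquad \eta=\varepsilon+|\delta|+\|y\|_\infty .$$
We write $O_+$ for a bound in $\|\cdot\|_+$. The arguments below keep $|\delta|$ and $\|y\|_2$ small. Subtracting the periodic solution from (4) gives $\dot y=i(\mathcal H-b)y+N(\tau,y)+L$, where
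$$L=g(\tau,I,w)-g(\tau,I_\varepsilon,W)-i(b-b_\varepsilon)W+\big[N(\tau,W+y)-N(\tau,W)-N(\tau,y)\big].$$
The bracket at site $n$ is $O(|W||y|(|W|+|y|))$, with maxima taken over $n$ and its neighbors. Also $I-I_\varepsilon=\delta+O(\varepsilon\|y\|_-)$, and $g$ has no term linear in $w$ at $w=0$. Taylor's formula gives
$$L=ip(\tau)\delta\chi+O_+(\eta f),\qquad p=\kappa\,\partial_I\big(\sqrt Ie^{i\Gamma I}\big)\big|_{I_*},\qquad \langle p\rangle=q .$$
In addition, $\dot\delta=-2\,\mathrm{Re}(y,L)$ and $b=\omega+O(\eta)$.

Let $\Pi$ be a periodic primitive of $p-q$, and set
$$Y=e^{i\varphi}(y-i\varepsilon\Pi\delta\chi),\qquad \tilde\delta=P-P_\varepsilon-\|Y\|_2^2=\delta\,(1+O(\varepsilon\eta)).$$
It suffices to prove the Theorem for $\tilde\delta$. We drop the tilde and use $Y$ in the definitions of $f$ and $\eta$. With $A=\delta e^{i\varphi}$, the system is
$$\dot Y=i\mathcal HY+N(\tau,Y)+F,\qquad F=iqA\chi+O_+(\eta f), \tag{13}$$
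$$\dot\delta=-2\,\mathrm{Re}(Y,F),\qquad \dot A=i\omega A+O(\eta f). \tag{14}$$

*Removal of the cubic term when $\gamma_0=0$.* Regard $N_3$ as a symmetric real-trilinear map. On such maps define
$$(\mathcal LB)(a_1,a_2,a_3)=B(i\mathcal Ha_1,a_2,a_3)+B(a_1,i\mathcal Ha_2,a_3)+B(a_1,a_2,i\mathcal Ha_3)-i\mathcal HB(a_1,a_2,a_3).$$
Since $\langle\Gamma\rangle=0$, we may set
$$B=\sum_{j\ge0}\varepsilon^{j+1}(\partial_\tau^{-j-1}\Gamma)(-\mathcal L)^jN_3 .$$
At site $n$, the $j$th term is bounded by $(C\varepsilon)^{j+1}\prod_{r=1}^3\max_{|m-n|\le j+1}|a_{r,m}|$. The series therefore converges for small $\varepsilon$, and it solves $\varepsilon^{-1}\partial_\tau B+\mathcal LB=\Gamma N_3$ exactly. For $Z=Y-B(Y,Y,Y)$ we obtain
$$\dot Z=i\mathcal HZ+\tilde F+\mathcal N,\qquad \tilde F=F-3B(Y,Y,F),\qquad \mathcal N=N_5-3B(Y,Y,N). \tag{15}$$

Let $(\mathcal My)_n=\sup_me^{-2|n-m|}|y_m|$. This operator is bounded on $\ell^p$ and $\ell_\pm$, and $\mathcal M\mathcal M=\mathcal M$. Summing the bounds on the terms of $B$ gives
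$$\tilde F=iqA\chi+O_+(\eta f),\qquad |\mathcal N|\lesssim(\mathcal MY)^5,\qquad |Y-Z|\lesssim\varepsilon(\mathcal MY)^3. \tag{16}$$
The last bound implies $\mathcal MY\lesssim\mathcal MZ$ and $\|Y-Z\|_-\lesssim\eta f$.

In parts (ii) and (iii) we skip this transformation and take $Z=Y$, $\tilde F=F$ and $\mathcal N=N$.

*The damping law.* Let $t_0$ be the initial time and define
$$\Psi=iq\int_0^\infty e^{-i\omega s}E(s)\chi\,ds\in\ell_-,\qquad D=Y-A\Psi,\qquad e(t)=\Big\|\int_{t_0}^tE(t-s)\mathcal N\,ds\Big\|_- .$$
Thus $A\Psi$ is the outgoing wave emitted by the core, and $e$ measures what the nonlinearity sends back. By (12), $\Psi_{\pm1}=2iq\rho(\omega)$. Hence $2\,\mathrm{Re}(\Psi,iq\chi)=8q^2\sqrt{1-\omega^2}=G$, and (14) becomes
$$\dot\delta=-G\delta^2+O\big(|\delta|\,\|D\|_-+\eta f^2\big). \tag{17}$$

Let $\Lambda\ge1$ and $k_\Lambda=k\mathbf 1_{t>\Lambda}$. Convolutions $*$ in time are taken over $[t_0,t]$. We claim that
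$$\|D\|_-\lesssim k(t-t_0)\|Y(t_0)\|_++e+\eta f+\Lambda^{3/2}k*(\eta f)+k_\Lambda*|\delta|+\big(\Lambda^{-1/2}+\mathbf 1_{t<t_0+\Lambda}\big)|\delta| . \tag{18}$$
By Duhamel's formula and (11), it suffices to compare $iq\int_0^{t-t_0}A(t-s)E(s)\chi\,ds$ with $A(t)\Psi$. For $s\le\min(\Lambda,t-t_0)$, Eq. (14) gives
$$|A(t-s)-e^{-i\omega s}A(t)|\lesssim\int_{t-s}^t\eta f\lesssim\Lambda^{3/2}k*(\eta f).$$
For larger $s$, estimate the two integrals separately using (11). This produces the last two terms of (18).

***Relaxation and escape.*** For (i) and (ii), put $T=1/(G\delta_0)$ and shift time so that $t_0=T$. The goal becomes $1/\delta=(1+o(1))Gt$. On an interval $[T,t_*]$ define the blocks $I_S=[S,2S]\cap[T,t_*]$ and the norm
$$[\phi]=\sup_{T\le S\le t_*}S^{1/2}\|\phi\|_{L^2(I_S)} .$$
For sequences, $[Y]$ means this norm of $\|Y(t)\|_-$. For (i) we also need the envelope in the frame of the front,
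$$h_S(m)=\sup_{t\in I_S,\ n\ne0}e^{-2\left||n|-t-m\right|}\,|Y_n(t)| ,\qquad m\in\mathbb R.$$

We assume on $[T,t_*]$ that
$$\text{(a) }\ \tfrac12\le Gt\delta\le2,\qquad \text{(b) }\ [Y]\le2\|\Psi\|_-/G+2,\qquad \text{(c) }\int h_S^5\,dm\le S^{-13/10}\ \text{ for all }S,$$
with (c) used only for (i). These inequalities are strict at $t_*=T$, and the quantities depend continuously on $t_*$. It is therefore enough to improve them. Since $\delta+\|Y\|_2^2$ is constant, they imply
$$\|Y\|_2^2\lesssim1/T,\qquad \eta\lesssim c^{1/2},\qquad [f]+[\,\|\tilde F\|_+]\lesssim1 .$$

*Step 1: if $[e]=o(1)$, then (a) and (b) improve.* Let $k'$ be $k$ or $k_\Lambda$. For $t\in I_S$, split $k'*\phi$ at source time $S/2$. Use Young's inequality on the later part. The earlier part, present only if $S\ge2T$, is at most $CS^{-3/2}\log(S/T)[\phi]$. Hence
$$[k'*\phi]\lesssim(\|k'\|_{L^1}+T^{-1/2})[\phi].$$
Take $\Lambda=c^{-1/4}$ in (18). The initial term contributes $O(T^{1/2}\|Y(T)\|_+)=O(c^{1/2})$. The indicator contributes $O((\Lambda/T)^{1/2})$. The remaining terms other than $e$ contribute $O(c^{1/8})$. So $[D]=o(1)$, which improves (b).

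Dividing (17) by $\delta^2$ and using Cauchy–Schwarz,
$$\int_{I_S}\Big|\frac d{dt}\frac1\delta-G\Big|\,dt\lesssim S\big([D]+c^{1/2}[f]^2\big)=o(1)S .$$
Summing over $S=2^jT$ gives $1/\delta=(1+o(1))Gt$. This improves (a) and proves (7) on the interval.

*Step 2: for $\gamma_0=0$, (c) improves.* We have $(\mathcal MY(t))_n\le h_S(|n|-t)$ on $I_S$, and $h_S(m+r)\le e^{2|r|}h_S(m)$. Hence (16) and (c) give
$$|\mathcal N_n(t)|\lesssim h_S(|n|-t)^5,\qquad \|\mathcal N(t)\|_1\lesssim t^{-13/10}. \tag{19}$$
Gronwall's inequality applied to (13) gives $\|Y(t)\|_+\lesssim e^{Ct}$. So there is a constant $c_0\ge1$ such that
$$(\mathcal MY(t))_n\lesssim e^{-|n|/2}\quad\text{for }|n|\ge c_0t. \tag{20}$$

Fix $t\in I_S$ and $|n|\le2c_0S$. Split Duhamel's formula for (15) at $s_0=S/(8c_0)$, counting $Z(T)$ as a source at time $T$.

- *Sources later than $s_0$.* The bound $\|E_{nl}\|_{L^2}\lesssim|l|$ and Cauchy–Schwarz show that $\tilde F$ contributes $O(S^{-1/2})$. The term $\mathcal N$ contributes $O(S^{2/3-13/10})=O(S^{-1/2})$. If $T>s_0$, the initial value contributes at most $\|Z(T)\|_2\lesssim S^{-1/2}$.

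- *Earlier sources at sites $|l|>S/8$.* By (20), and because $\tilde F$ and $Z(T)$ are bounded in $\ell_+$, these are exponentially small in $S$.

- *Earlier sources at sites $|l|\le S/8$.* Put $a(m)=S^{-1/4}(S^{1/3}+|m|)^{-1/4}$. Since $7S/8\le t-s\le2S$, Eqs. (9) and (10) give
$$|E_{nl}(t-s)|\lesssim S^{-1/2}\mathbf 1_{|n|<|l|}+\sum_\pm a\big(|n|-t+s\pm|l|\big).$$
The total mass of these sources is at most $\|Z(T)\|_1+\int_T^{s_0}\|\tilde F+\mathcal N\|_1\,ds\lesssim\log S$.

Altogether,
$$|Z_n(t)|\lesssim S^{-1/2}\log S+\int a(|n|-t-m')\,d\mu(m'),$$
where $\mu$ is a positive measure of mass $O(\log S)$ that does not depend on $n$ or $t$. For $|n|>2c_0S$ we use (20).

Now $\mathcal MY\lesssim\mathcal MZ$, $\ \sup_re^{-2|r|}a(m+r)\lesssim a(m)$, and $\|a\|_{L^5}\lesssim S^{-4/15}$. The first term occupies an $m$-interval of length $O(S)$, so its $L^5$ norm is $O(S^{-3/10}\log S)$. We conclude that
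$$\int h_S^5\,dm\lesssim S^{-4/3}\log^5S,\qquad \|Y(t)\|_\infty\lesssim t^{-1/3}\log t. \tag{21}$$
Since $4/3>13/10$ and $S\ge T$ is large, (c) improves.

*Step 3: for $\gamma_0=0$, $[e]=o(1)$.* Let $t\in I_S$ and $s_1=\max(T,S^{2/3})$. Apply the Lemma, with (19) and (c), to each source block $I_{S'}$ with $S'=2^js_1$. These blocks contribute to $\|e\|_{L^2(I_S)}$ at most
$$C\sum_j(2^js_1)^{1/2-13/10}\lesssim S^{-8/15}.$$

For $T\le s<s_1$, the part of $\mathcal N$ outside $|n|\le c_0s$ is $O_+(e^{-s})$ by (16) and (20). The part inside satisfies $\sum|n||\mathcal N_n|\lesssim s^{-3/10}$. By (11), these times contribute $O(S^{-3/2}S^{7/15})$ pointwise, hence $O(S^{-8/15})$ in $L^2(I_S)$. Thus
$$S^{1/2}\|e\|_{L^2(I_S)}\lesssim S^{-1/30}. \tag{22}$$

*Completion of (i).* Steps 1–3 allow $t_*=\infty$. Then $\tilde F\in L^2\ell_+$ and $\mathcal N\in L^1\ell^2$, so (8) shows that $E(-t)Z(t)$ converges in $\ell^2$. By (16) and (21), $\|Y-Z\|_2\to0$.

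Let $V$ be the state $U$ in the variables $v$, and let $\theta$ be the difference of the two phases $\varphi$. Then $v=e^{i\theta}V+r$, where $r-Y$ is supported on $|n|\le1$ and is $O(f)$. Returning to $u$ changes $r_n$ by $O(|r_n|(|V_n|^2+|r_n|^2))$. This tends to zero in $\ell^2$, because $\|r\|_\infty\to0$ and $\|r\|_2$ is bounded. Together with (21) and $\|Y\|_2^2=P-P_\varepsilon-\delta$, this proves (i).

In the averaged equation, $\eta(t)\to0$ as $t\to\infty$. Repeat Step 1 with $\Lambda$ fixed and $\limsup_{S\to\infty}$ in place of $\sup_S$, using (22). This gives $\limsup S^{1/2}\|D\|_{L^2(I_S;\ell_-)}\lesssim\Lambda^{-1/2}$ for every $\Lambda$. The limit is therefore zero, and (17) yields $t\delta\to1/G$.

*Proof of (ii).* Here $t_*\lesssim T^{5/4}$ and $\|N\|_2\lesssim\|Y\|_\infty^2\|Y\|_2$. Put $\Theta=\|Y\|_{L^6([T,t_*];\ell^\infty)}$. Hölder's inequality and (8) give
$$\|N\|_{L^1\ell^2}\lesssim t_*^{2/3}T^{-1/2}\Theta^2\lesssim T^{1/3}\Theta^2,\qquad \Theta\lesssim T^{-1/2}+T^{1/3}\Theta^2 .$$
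By continuity in $t_*$, $\Theta\lesssim T^{-1/2}$. Then $\|e\|_{L^2}\lesssim T^{-2/3}$, and so $[e]\lesssim T^{5/8-2/3}=o(1)$. Step 1 completes the proof.

*Proof of (iii).* Take $t_0=0$ and $M(t)=|\delta_0|+G\int_0^t\delta^2$. While $M\le2c$, assume
$$M/2\le-\delta\le2M,\qquad \int_0^t\|Y\|_-^2\le(\|\Psi\|_-^2/G+1)M,\qquad Q:=\int_0^t\|Y\|_\infty^2\le1 .$$
Then $\|Y\|_2^2\lesssim M$ and $\eta\lesssim c^{1/2}$. On $[0,t]$ we have $\|F\|_{L^2\ell_+}\lesssim M^{1/2}$ and $\|N\|_{L^1\ell^2}\lesssim QM^{1/2}$. By (8), $\|Y\|_{L^6\ell^\infty}\lesssim M^{1/2}$.

Since $\dot M\ge GM^2/4$, the function $M$ spends a time $O(1/r)$ in each interval $[r,2r]$. Hölder's inequality over the dyadic values $r\le2c$ gives $Q\lesssim\sum_rr^{-2/3}\,r\lesssim c^{1/3}$. Hence $\|e\|_{L^2}=o(1)M^{1/2}$.

Young's inequality in (18), with $\Lambda=c^{-1/4}$, now gives $\|D\|_{L^2\ell_-}=o(1)M^{1/2}$. Integrating (17) gives $\delta=-(1+o(1))M$. All three assumptions are thus improved. Finally, $d(1/M)/dt=-(1+o(1))G$, so $M$ reaches $2c$, and $\delta$ crosses $-c$, before the time $(1+o(1))/(G|\delta_0|)$. ∎

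For harmonic management with $\gamma_0=0$, the Theorem gives an infinite ladder of attractors, one for each zero $j$ of $J_0$. Each has its own constant $c$ and
$$P_\varepsilon=j/\alpha+O(\varepsilon),\qquad G=4\kappa\alpha\,jJ_1(j)^2 .$$
For the first zero $G\approx2.59\,\kappa\alpha$, and $G\to8\kappa\alpha/\pi$ for high zeros. In a condensate, this regime corresponds to modulating the scattering length about its zero crossing. The signature to look for is a final site population that does not depend on the initial one.

***Conclusions.*** Under fast zero-mean management, each single-site compacton corresponds to an exact state of the driven lattice that attracts an open set of data for all time and fixes the trapped power. Throughout the band (3), an excess of power relaxes as $\delta_0/(1+G\delta_0t)$ well beyond the relaxation time $1/(G\delta_0)$, while a deficit grows. Linear stability analysis detects neither effect.

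The basin we obtain is local, and its size is not explicit. Convergence for all time with $\gamma_0\ne0$, where a resonant cubic term remains, is not proved here, nor is the multi-site case. The values $\gamma_0=\alpha=1$, $\kappa\le1$ simulated in [2] lie outside (3), so the attraction found here occurs in a different regime from those runs.
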